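\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

{\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{notation}[definition]{Notation}
\newtheorem{remark}[definition]{Remark}}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\rL}{\operatorname{L}}
\newcommand{\LG}{\operatorname{L}_G}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dhor}{\mathrm{d}^{\mathrm{h}}}
\newcommand{\dver}{\mathrm{d}^{\mathrm{v}}}
\newcommand{\dpent}{\mathrm{d}_{\mathrm{pent}}}
\newcommand{\matched}{\textit{m.p.}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\begin{center}
{\Large\bf A short proof of the measurable Kac exact sequence}

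\bigskip

Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We give a short proof of the exact sequence of Baaj, Skandalis and Vaes for the Kac cohomology of a matched pair of locally compact groups. It covers all matched pairs, all Polish coefficient modules and all degrees. Its tools are the Fubini theorem and the fact that a bicomplex with exact rows has an exact total complex. The same method identifies Kac cohomology with pentagonal cohomology.
\end{abstract}

\section{Introduction}

A factorization $G=G_1G_2$ of a finite group, with $G_1\cap G_2=\{e\}$, gives rise to a family of finite quantum groups, the \emph{extensions} of G.~Kac \cite{Kac}. They are parametrized by an abelian group, which Kac placed in an exact sequence with the cohomology groups of $G$, $G_1$ and $G_2$. Vaes and Vainerman \cite{VV} carried the classification of extensions over to locally compact groups, where $G_1G_2$ only has to be conull in $G$. In this generality, Baaj, Skandalis and Vaes \cite{BSV} defined the \emph{Kac cohomology} $H(\matched,A)$ with coefficients in a Polish $G$-module $A$. Their main theorem is the long exact sequence
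\begin{equation}\label{eq.intro}
\cdots\to H^n(G,A)\to H^n(G_1,A)\oplus H^n(G_2,A)\to H^n(\matched,A)\to H^{n+1}(G,A)\to\cdots
\end{equation}
in Moore's measurable cohomology \cite{Moore}. They also showed that Kac cohomology agrees with the \emph{pentagonal cohomology} that originates in \cite{BS}.

The proof of \eqref{eq.intro} in \cite{BSV} first computes the cohomology of an enlarged bicomplex by the theory of free resolutions of Polish modules. It compares this bicomplex with the Borel cochains of $G$ through a signed sum over lattice paths and Buchsbaum's criterion. It then passes to a mapping cone, and returns to the Kac complex with a separate verification in low degrees.

The proof below needs none of these steps. Since $G\cong G/G_2\times G/G_1$ up to a null set, Kac cochains are equivariant functions of two independent lists of cosets. After adjoining variables from $G$, they fit into a bicomplex all of whose rows and columns are exact. In such a bicomplex, two opposite quadrants always splice to an exact sequence (Lemma \ref{lem.corner}). One quadrant is the Kac bicomplex, and the other supplies the terms for $G$, $G_1$ and $G_2$. This gives \eqref{eq.intro} in all degrees at once (Corollary \ref{cor.main}). No topology on cochains and no property of measurable cohomology beyond its definition is needed. In Section \ref{sec.pent}, the same coordinates reduce the long exactness argument of \cite{BSV} for the pentagonal complex to two substitutions.

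The closest earlier work is that of Galindo and Morales \cite[Section 3.3]{GM}. For finite groups, building on Masuoka's tensor product resolution \cite{Mas}, they derive the Kac sequence from a projective resolution of a relative augmentation module and Shapiro's lemma. Our sequence \eqref{eq.key} is a measurable counterpart of their resolution, and Lemma \ref{lem.corner} replaces their term by term proof of its exactness. This resolution also occurs in \cite[Corollary 4.8]{BSV}, where its exactness is a \emph{consequence} of \eqref{eq.intro}. Splicing quadrants is the idea behind the corner complexes of Eisenbud, Erman and Schreyer \cite[Section 3]{EES}. Contracting a complex by fixing a generic variable is a standard device, used in \cite{BSV}, and bicomplexes mixing variables from $G$ and from a homogeneous space appear for instance in \cite{Monod}. Our contribution is to combine these ideas into a direct proof, together with the argument of Section \ref{sec.pent}. For Kac sequences of Hopf algebras and of groupoids, see \cite{GrM,AN}.

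\section{Preliminaries}

Locally compact groups are assumed to be second countable. We fix such a group $G$ and a Polish $G$-module $A$.

\begin{definition}
Two closed subgroups $G_1,G_2\subset G$ form a \emph{matched pair} if they intersect trivially and $G_1G_2$ is conull for the Haar measure.
\end{definition}

A \emph{$G$-space} is a standard Borel space, equipped with the class of a non-zero $\sigma$-finite measure and with a Borel action of $G$ preserving this class. Products carry the diagonal action, and $W^0$ is a point. For a closed subgroup $H$, a subset of $G/H$ is null when its preimage in $G$ is. A \emph{measure class isomorphism} is an injective Borel map with conull image that carries one class to the other.

\begin{notation}
For a $G$-space $Z$, let $\rL(Z,A)$ be the group of Borel maps $Z\to A$ modulo equality almost everywhere. Let $\LG(Z)$ be the subgroup fixed by the action $(g\cdot F)(z)=g\cdot F(g^{-1}z)$. Given a second $G$-space $W$, define $\partial_W:\rL(Z\times W^n,A)\to\rL(Z\times W^{n+1},A)$ by
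$$(\partial_WF)(z,w_0,\ldots,w_n)=\sum_{i=0}^n(-1)^iF(z,w_0,\ldots,\widehat{w_i},\ldots,w_n)\;.$$
\end{notation}

\begin{lemma}\label{lem.fubini}
Let $Z$ and $W$ be $G$-spaces.
\begin{enumerate}
\item The formula $F(g,z)=g\cdot f(g^{-1}z)$ defines an isomorphism $f\mapsto F$ of $\rL(Z,A)$ onto $\LG(G\times Z)$.
\item The following sequence, with differential $\partial_W$, is exact:
$$0\to\LG(G\times Z)\to\LG(G\times Z\times W)\to\LG(G\times Z\times W^2)\to\cdots$$
\end{enumerate}
\end{lemma}

\begin{proof}
The substitution $\widetilde F(g,z)=g^{-1}\cdot F(g,gz)$ turns the action on $\rL(G\times Z,A)$ into left translation in $g$ alone. By the Fubini theorem, a class fixed by these translations does not depend on $g$. This proves 1.

By 1, the sequence in 2 is the complex $(\rL(Z\times W^n,A))_{n\geq0}$. Its first differential is injective. Let $n\geq1$ and let $f$ be a Borel function on $Z\times W^n$ with $\partial_Wf=0$ almost everywhere. By Fubini, there is a $w$ such that $(\partial_Wf)(z,w,w_1,\ldots,w_n)=0$ for almost all $(z,w_1,\ldots,w_n)$. This equation says that $f=\partial_W\bigl(f(\,\cdot\,,w,\,\cdot\,)\bigr)$.
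\end{proof}

The \emph{measurable cohomology} $H(G,A)$ is the cohomology of $(\LG(G^{n+1}),\partial_G)_{n\geq0}$. By the first part of the lemma, this is the homogeneous form of Moore's complex $(\rL(G^n,A))_n$.

Our bicomplexes have commuting differentials and indices bounded below. We need the following standard facts.

\begin{lemma}\label{lem.bicomplex}
Let $N=(N^{k,l})$ be a bicomplex of abelian groups.
\begin{enumerate}
\item If all rows, or all columns, are exact, then the total complex is exact.
\item Suppose that $N$ is indexed by $k,l\geq0$ and that its rows and columns are exact in positive degrees. Put $U^k=\Ker(N^{k,0}\to N^{k,1})$ and $V^l=\Ker(N^{0,l}\to N^{1,l})$. Then the inclusions of $U$ and $V$ into the total complex are cohomology isomorphisms. So $H(U)\cong H(V)$, naturally in $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 is the usual staircase argument \cite[Lemma 2.7.3]{Weibel}. For 2, adjoin $U$ to $N$ in the position $l=-1$. The new total complex is exact by 1, and it is the cone of the inclusion of $U$. The same applies to $V$.
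\end{proof}

\section{The Kac bicomplex}

From now on, $G_1,G_2\subset G$ is a matched pair, and we write $X=G/G_2$ and $Y=G/G_1$.

\begin{lemma}\label{lem.coordinates}
The natural maps $G_1\to X$, $G_2\to Y$ and $G\to X\times Y$ are measure class isomorphisms.
\end{lemma}

\begin{proof}
Each is the orbit map of a point with trivial stabilizer, for an action preserving the measure class. The Haar class is the only non-zero invariant measure class on a group, so it suffices to see that the orbits are conull. The first two orbits are $G_1G_2/G_2$ and $G_2G_1/G_1$, which are conull. The third contains $(aG_2,bG_1)$ exactly when $b^{-1}a\in G_1G_2$, which holds for almost all $(a,b)$.
\end{proof}

Thus almost all cosets $x\in X$ and $y\in Y$ meet in exactly one point. We denote it by $[x,y]$, and we identify the $G$-spaces $X\times Y$ and $G$.

The Kac bicomplex of \cite{BSV} consists of the groups $\LG(\Upsilon_{pq})$. Here $\Upsilon_{pq}$ is the space of matrices $(z_{ij})_{0\leq i\leq p,\,0\leq j\leq q}$ over $G$ whose $i$-th row lies in a coset $x_i\in X$ and whose $j$-th column lies in a coset $y_j\in Y$. The differentials $\dver$ and $\dhor$ are the alternating sums over the deletion of a row and of a column. The measure class is the Haar class in the coordinates $v=z_{00}\in G$, $h_i=z_{i-1,0}^{-1}z_{i0}\in G_1$ and $s_j=z_{0,j-1}^{-1}z_{0j}\in G_2$.

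We use the cosets as coordinates instead. We have $z_{ij}=[x_i,y_j]$, so almost every family of cosets comes from a unique matrix. Moreover,
\begin{equation}\label{eq.coordinates}
x_i=vh_1\cdots h_iG_2\quad\text{and}\quad y_j=vs_1\cdots s_jG_1\;.
\end{equation}
By Lemma \ref{lem.coordinates} and Fubini, \eqref{eq.coordinates} is a measure class isomorphism $G\times G_1^p\times G_2^q\to X^{p+1}\times Y^{q+1}$. Hence $\Upsilon_{pq}\cong X^{p+1}\times Y^{q+1}$ as $G$-spaces, with $\dver=\partial_X$ and $\dhor=\partial_Y$. We will also allow an extra factor.

\begin{definition}\label{def.kac}
For a $G$-space $Z$ and $p,q\geq-1$, put
$$M^{p,q}(Z)=\LG(Z\times X^{p+1}\times Y^{q+1})\;,\qquad\dver=\partial_X\;,\qquad\dhor=\partial_Y\;.$$
Define the complex $C(Z)$ by
$$C^0(Z)=M^{0,0}(Z)\;,\qquad C^n(Z)=\bigoplus_{p+q=n+1,\;\;p,q\geq1}M^{p,q}(Z)\quad(n\geq1)\;,$$
with differential $\dd=\dver\dhor$ in degree $0$ and $\dd=\dhor+(-1)^q\dver$ in higher degrees. When $Z$ is a point, we omit it from the notation. The \emph{Kac cohomology} $H(\matched,A)$ is the cohomology of $C$.
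\end{definition}

By \eqref{eq.coordinates} and Lemma \ref{lem.fubini}, $M^{p,q}\cong\rL(G_1^p\times G_2^q,A)$ for $p,q\geq0$. In particular $C^0=A$, while $(M^{p,0})_{p\geq0}$ and $(M^{0,q})_{q\geq0}$ are Moore's complexes for $G_1$ and $G_2$.

A $2$-cocycle is a pair $(\cU,\cV)\in M^{2,1}\oplus M^{1,2}$ with $\dver\cU=0$, $\dhor\cV=0$ and $\dhor\cU+\dver\cV=0$. The coboundaries are the pairs $(-\dver\cR,\dhor\cR)$. For the trivial module $\T$, these equations, written in the coordinates along the top row and the last column, are the ones that define the \emph{group of extensions} in \cite{VV}. So that group is $H^2(\matched,\T)$.

\section{The Kac exact sequence}

\begin{lemma}\label{lem.corner}
Let $(N^{p,q})_{p,q\geq-1}$ be a bicomplex with exact rows and columns, where $\dver$ raises $p$ and $\dhor$ raises $q$. Then the sequence
$$0\to N^{-1,-1}\xrightarrow{(\dhor,\dver)}N^{-1,0}\oplus N^{0,-1}\xrightarrow{\dver-\dhor}N^{0,0}\xrightarrow{\dver\dhor}N^{1,1}\to N^{2,1}\oplus N^{1,2}\to\cdots\;,$$
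which continues as the total complex of the quadrant $\{p,q\geq1\}$, is exact.
\end{lemma}

\begin{proof}
Let $P$, $P'$ and $P''$ be the total complexes of the quadrants
$$\{p\leq0,\;q\leq0\}\;,\qquad\{p\leq0,\;q\geq1\}\;,\qquad\{p\geq1,\;q\geq1\}\;.$$
The total complex of the half-plane $\{p\leq0\}$ is exact by Lemma \ref{lem.bicomplex}, and it has $P'$ as a subcomplex with quotient $P$. Likewise, the total complex of $\{q\geq1\}$ is exact, and it has $P''$ as a subcomplex with quotient $P'$. The two connecting maps are therefore isomorphisms
$$H^n(P)\cong H^{n+1}(P')\cong H^{n+2}(P'')\;.$$
Now $P$ lives in degrees $\leq0$ and $P''$ in degrees $\geq2$. So these groups vanish for $n\neq0$, and for $n=0$ the isomorphism is induced by $\pm\dver\dhor$. After a change of sign on $N^{0,-1}$, this is the assertion.
\end{proof}

Consider the following complexes, indexed by $k\geq0$, with differential $\partial_G$:
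$$B^k=\LG(G^{k+1})\;,\qquad B_i^k=\LG(G^{k+1}\times G/G_i)\;,\qquad Q^k=\Ker\bigl(C^0(G^{k+1})\to C^1(G^{k+1})\bigr)\;.$$
By definition, $H(B)=H(G,A)$.

\begin{proposition}\label{prop.main}
The maps $f\mapsto(f,f)$ and $(f_1,f_2)\mapsto f_1-f_2$ define an exact sequence of complexes
$$0\to B\to B_1\oplus B_2\to Q\to0\;.$$
Moreover, $H(Q)\cong H(\matched,A)$ and $H(B_i)\cong H(G_i,A)$, naturally in $A$.
\end{proposition}

\begin{proof}
Fix $k\geq0$. By Lemma \ref{lem.fubini}, with $W=Y$ and $W=X$, the bicomplex $(M^{p,q}(G^{k+1}))_{p,q\geq-1}$ has exact rows and columns. Lemma \ref{lem.corner} gives the exact sequence
\begin{equation}\label{eq.key}
0\to B^k\to B_1^k\oplus B_2^k\to C^0(G^{k+1})\to C^1(G^{k+1})\to\cdots\;,
\end{equation}
which proves the first statement.

For $p,q\geq0$, the space $X^{p+1}\times Y^{q+1}$ has a factor $X\times Y\cong G$. So Lemma \ref{lem.fubini}, with $W=G$, gives the exact sequence
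\begin{equation}\label{eq.column}
0\to M^{p,q}\to M^{p,q}(G)\to M^{p,q}(G^2)\to\cdots\qquad(p,q\geq0)\;.
\end{equation}
By \eqref{eq.key} and \eqref{eq.column}, the second part of Lemma \ref{lem.bicomplex} applies to $(C^n(G^{k+1}))_{k,n\geq0}$, with $U=Q$ and $V=C$. Hence $H(Q)\cong H(\matched,A)$.

It also applies to $(M^{p,0}(G^{k+1}))_{k,p\geq0}$, by \eqref{eq.column} and the exactness in $p$ noted at the start. Here $U=B_1$, and $V=(M^{p,0})_{p\geq0}$ is Moore's complex for $G_1$. Hence $H(B_1)\cong H(G_1,A)$. The case of $G_2$ is symmetric. All the maps used are natural in $A$.
\end{proof}

Taking the long exact sequence in cohomology, we obtain the theorem of \cite{BSV}.

\begin{corollary}[Kac exact sequence]\label{cor.main}
For every matched pair $G_1,G_2\subset G$ of locally compact groups and every Polish $G$-module $A$, there is an exact sequence, natural in $A$,
\begin{align*}
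0&\to A^G\to A^{G_1}\oplus A^{G_2}\to H^0(\matched,A)\to H^1(G,A)\to\cdots\\
\cdots&\to H^n(G,A)\to H^n(G_1,A)\oplus H^n(G_2,A)\to H^n(\matched,A)\to H^{n+1}(G,A)\to\cdots
\end{align*}
\end{corollary}

The isomorphism $H(B_i)\cong H(G_i,A)$ is a case of Shapiro's lemma, so one expects the arrows $H^n(G,A)\to H^n(G_i,A)$ to be restrictions. As $G_i$ may be null, restriction is defined on Borel cocycles that satisfy their identity everywhere. It makes sense on $H^n(G,A)$ because everywhere defined Borel cochains compute the same cohomology \cite[Theorem 5]{Moore}.

\begin{proposition}
The arrows $H^n(G,A)\to H^n(G_i,A)$ in Corollary \ref{cor.main} are the restriction maps.
\end{proposition}

\begin{proof}
By symmetry, take $i=1$. Let $c:G^{n+1}\to A$ be a Borel function, equivariant and satisfying $\partial_Gc=0$ everywhere. For $-1\leq k\leq n$ and $p=n-1-k$, define $c_k\in M^{p,0}(G^{k+1})$ by
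$$c_k(g_0,\ldots,g_k;x_0,\ldots,x_p;y)=c(g_0,\ldots,g_k,[x_0,y],\ldots,[x_p,y])\;.$$
Then $c_n$ is the image of $c$ in $B_1^n$. By \eqref{eq.coordinates}, $c_{-1}\in M^{n,0}$ is the restriction of $c$ to $G_1$. The cocycle identity reads $\partial_Gc_{k-1}=(-1)^k\dver c_k$ for $0\leq k\leq n$. So the total differential $\partial_G+(-1)^k\dver$ sends $\sum_{k=0}^{n-1}(-1)^kc_k$ to $\partial_Gc_{-1}-\dver c_n$. This says that $c_n$ and $c_{-1}$ correspond under $H^n(B_1)\cong H^n(G_1,A)$.
\end{proof}

\begin{remark}
In \cite{BSV}, Kac cohomology is introduced as the cohomology of a mapping cone and is then shown to be $H(C)$. For completeness, we check that the two definitions agree.

Let $D$ be the total complex of $(M^{p,q})_{p,q\geq0}$, let $K^n=M^{n,0}\oplus M^{0,n}$, and let $J:D\to K$ be the projection, which is the diagonal map in degree $0$. The cone is $(D^{n+1}\oplus K^n)_{n\geq-1}$, with $\dd(F,F')=(\dd F,JF-\dd F')$. The complex $C$ embeds in it through $C^n\subset D^{n+1}$ for $n\geq1$, and through $a\mapsto(\dver a,(a,0))$ for $n=0$. Let $S^n\subset D^{n+1}$ be the sum of the terms with $pq=0$. Then $J$ is injective on $S^{n-1}$, with image $K^n$ for $n\geq1$ and the diagonal for $n=0$. So the cone is the direct sum of $C$ and the exact complex $(S^n\oplus\dd S^{n-1})_n$.
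\end{remark}

\section{Comparison with pentagonal cohomology}\label{sec.pent}

We recall the pentagonal complex $E$ of \cite[Section 5]{BSV}, again with an extra factor $Z$. Put $E^0(Z)=M^{0,0}(Z)\oplus M^{0,0}(Z)$ and $E^n(Z)=M^{n,n}(Z)$ for $n\geq1$. Let $\dhor_j$ and $\dver_i$ denote the operators that omit $y_j$ and $x_i$. The differential is
\begin{align*}
\dpent(\alpha,\beta)&=\dver\dhor\alpha+\dhor_0\dver_1\beta&&\text{on }E^0(Z)\;,\\
\dpent&=\dhor_0\dver_0+\sum_{i=1}^{n+1}(-1)^i\dhor_i\dver_{i-1}+(-1)^n\dhor_{n+1}\dver_{n+1}&&\text{on }E^n(Z)\;,\;n\geq1\;.
\end{align*}
The cohomology of $E$, for $Z$ a point, is the \emph{pentagonal cohomology}.

Regroup the variables of $M^{n,n}(Z)$ as $y=y_0$, $g_i=[x_{i-1},y_i]$ for $1\leq i\leq n$, and $x=x_n$. Suppressing $Z$, cochains are now functions on $Y\times G^n\times X$. For $n\geq1$, the differential becomes
\begin{equation}\label{eq.delta}
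\begin{split}
(\delta F)(y,g_1,\ldots,g_{n+1},x)={}&F(g_1G_1,g_2,\ldots,g_{n+1},x)+\sum_{i=1}^{n+1}(-1)^iF(y,g_1,\ldots,\widehat{g_i},\ldots,g_{n+1},x)\\
&+(-1)^nF(y,g_1,\ldots,g_n,g_{n+1}G_2)\;.
\end{split}
\end{equation}
We define $\delta$ by this formula for $n=0$ as well. Then
\begin{equation}\label{eq.zero}
\dpent(\alpha,\beta)(y,g_1,x)=(\delta\alpha)(y,g_1,x)+(\beta-\alpha)(g_1)\;,
\end{equation}
where the last term uses $X\times Y\cong G$. If we regard $F$ as the function $F(g_0G_1,g_1,\ldots,g_n,g_{n+1}G_2)$ on $G^{n+2}$, then $\delta$ is just $\partial_G$.

The comparison map $T:C(Z)\to E(Z)$ of \cite{BSV} is the Alexander--Whitney map. It is $\alpha\mapsto(\alpha,0)$ in degree $0$, and for $F\in M^{p,q}(Z)$ with $p,q\geq1$ it is
$$(TF)(g_0,\ldots,g_{p+q})=F(g_qG_2,\ldots,g_{p+q}G_2\,;\,g_0G_1,\ldots,g_qG_1)\;.$$
This depends on $g_0$ and $g_{p+q}$ only through $g_0G_1$ and $g_{p+q}G_2$, as required. In $T\dhor F+(-1)^qT\dver F$, the last term of the first sum cancels the first term of the second, and what remains is $\partial_GTF$. Since $T$ is the identity on $C^1(Z)=E^1(Z)$, it also commutes with the differentials in degree $0$.

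\begin{proposition}
The cochain map $T:C\to E$ is a cohomology isomorphism.
\end{proposition}

\begin{proof}
By \eqref{eq.column} and Lemma \ref{lem.pent} below, the second part of Lemma \ref{lem.bicomplex} applies to $(E^n(G^{k+1}))_{k,n\geq0}$, with $U=Q\oplus0$ and $V=E$. The map $T$ is a morphism from $(C^n(G^{k+1}))_{k,n}$ to this bicomplex, and it is the identity on $Q$. The result follows from the naturality in Lemma \ref{lem.bicomplex}.
\end{proof}

\begin{lemma}\label{lem.pent}
For $k\geq0$, the complex $E(G^{k+1})$ is exact in positive degrees, and its group of $0$-cocycles is $Q^k\oplus0$.
\end{lemma}

\begin{proof}
Applying $\dhor$ to $\dpent(\alpha,\beta)$ gives $\beta(x_0,y_1)$. So a $0$-cocycle has $\beta=0$, and the second statement follows.

By the first part of Lemma \ref{lem.fubini}, we may drop equivariance and treat the remaining factor $G^k$ as a parameter, which we suppress. Let $F$ be a Borel representative of a cocycle of degree $n\geq1$. By Fubini, choose $u\in G$ with $(\delta F)(y,u,g_1,\ldots,g_n,x)=0$ almost everywhere, and put
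$$R(y,g_1,\ldots,g_{n-1},x)=F(y,u,g_1,\ldots,g_{n-1},x)\;.$$
Adding this equation to the expression \eqref{eq.delta} for $\delta R$, we get
$$(F+\delta R)(y,g_1,\ldots,g_n,x)=F(uG_1,g_1,\ldots,g_n,x)+F(g_1G_1,u,g_2,\ldots,g_n,x)\;.$$
The right-hand side does not involve $y$. Also, $\delta R$ is a coboundary; for $n=1$, use \eqref{eq.zero}. So we may assume that $F=F(g_1,\ldots,g_n,x)$.

For such functions, the first two terms of \eqref{eq.delta} cancel. If $n=1$, the cocycle identity becomes $F(g_1,x)=F(g_1,g_2G_2)$. Then $F=\beta(g_1)=\dpent(0,\beta)$ for some $\beta$. If $n\geq2$, choose $u'\in G$ with $(\delta F)(g_1,u',g_2,\ldots,g_n,x)=0$ almost everywhere. This equation says that $F=\delta R'$, where
\[
R'(g_1,\ldots,g_{n-1},x)=F(g_1,u',g_2,\ldots,g_{n-1},x)\;.\qedhere
\]
\end{proof}

\end{document}
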